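\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of the Hausdorff dimension bound
for $\alpha$ contracting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Pines, Margaliot, and Slotine showed that a compact and strongly
invariant set has Hausdorff dimension smaller than~$\alpha$ if an $L_p$
matrix measure of the $\alpha$~additive compound of the generalized Jacobian
has a negative integral along the trajectories in the set. We give a short
proof of this theorem for time-varying systems, all $L_p$ norms, and
state-dependent scalings. It uses a first-order inequality at the identity
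matrix, a singular value decomposition, and the subdivision of a box. Neither
the Douady and Oesterl\'e Theorem nor any theorem on $\alpha$~compounds is
assumed. The same estimates also bound the upper box dimension.
\end{abstract}

\section{Introduction}

Let $M\in\R^{n\times n}$ be non-singular. For $j\in\{1,\dots,n\}$, write
$M^{(j)}$ for the matrix of its $j\times j$ minors, ordered
lexicographically. Throughout, we fix $\alpha\in[1,n)$ and write
\[
\alpha=k+s,\quad k\in\{1,\dots,n-1\},\quad s\in[0,1).
\]
For $s>0$, Wu et al.~\cite{WPMS} defined the $\alpha$~multiplicative compound
as the Kronecker product
\begin{equation}\label{eq:mult}
M^{(\alpha)}:=(M^{(k)})^{1-s}\otimes(M^{(k+1)})^{s}.
\end{equation}
For $s=0$ it is just $M^{(k)}$. In both cases, the $\alpha$~additive compound
of $A\in\R^{n\times n}$ is defined by the expansion
\begin{equation}\label{eq:add}
(I+hA)^{(\alpha)}=I+hA^{[\alpha]}+o(h).
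\end{equation}

For example, $M=\diag(4,1/16)$ gives $M^{(3/2)}=\diag(1,1/8)$. The largest
entry has a geometric meaning: $M$ maps the unit square to a rectangle made
of $64$ squares of side $1/16$, and $64\cdot(1/16)^{3/2}=1$. Sums of this
kind determine the Hausdorff dimension~$\dim_H$.

Now let $x(t,a)$ be the solution of
\begin{equation}\label{eq:sys}
\dot x=f(t,x),\quad x(0)=a\in\R^n,
\end{equation}
where $f$ is $C^1$, and let $J_f:=\partial f/\partial x$. A set $K$ is
\emph{strongly invariant} if $x(t,K)=K$ for all $t\geq0$. Given a $C^1$
matrix function $\Theta(x)\in\R^{n\times n}$ that is non-singular on~$K$, the
\emph{generalized Jacobian} is
\[
\bar J:=\Theta_f\Theta^{-1}+\Theta J_f\Theta^{-1},\quad\text{where }
\Theta_f:=\sum_{i=1}^n f_i\frac{\partial\Theta}{\partial x_i}.
\]
Fix $p\in[1,\infty]$, and let $\|\cdot\|$ and $\mu$ be the matrix norm and
matrix measure induced by the $L_p$ norm. Our subject is the following result.

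\begin{Theorem}[{\cite[Thm.~8]{WPMS}}]\label{thm:main}
Let $K\neq\emptyset$ be a compact and strongly invariant set
of~\eqref{eq:sys}. If, for some $\tau>0$,
\begin{equation}\label{eq:hyp}
\gamma:=\max_{a\in K}\int_0^\tau
\mu\big(\bar J^{[\alpha]}(t,x(t,a))\big)\,dt<0,
\end{equation}
then $\dim_H K<\alpha$.
\end{Theorem}

In particular, this applies to \emph{$\alpha$~contracting systems}, that is,
those with $\mu(J_f^{[\alpha]})\leq-\eta<0$ for all times and states.

Bounds of this type go back to Douady and Oesterl\'e~\cite{DO}, who treated
mappings. Smith~\cite{Smith} applied their theorem to differential equations
using the Euclidean norm, and Leonov introduced state-dependent scalings
(see~\cite{BLR,Kuz}). Thm.~\ref{thm:main} is reviewed in the
tutorial~\cite{tutorial}. Recently, Matveev and Pogromsky~\cite{MP}
characterized contraction in fractional dimensions for time-invariant
systems, using Riemannian metrics and elliptic measures.

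The proof in~\cite{WPMS} has three parts, and we shorten each of them.
\begin{itemize}
\item \emph{The growth estimate.} In~\cite{WPMS}, real powers are
differentiated using Jordan forms and a density argument. The $L_p$ norm of a
Kronecker product is then computed, followed by the matrix measure of a
Kronecker sum, and the result is applied to two compound differential
equations (Lemma~1, Thm.~2, Prop.~5, Thm.~6, Corollary~3, and Prop.~7 there).
We replace this chain by the single inequality~\eqref{eq:key}. The point is
that near the identity a positive power can be moved inside the norm, up to
an error~$o(h)$. After that, only the trivial lower bound on the norm of a
Kronecker product is needed.
\item \emph{The passage to singular values.} Weighted norms, the equivalence
of norms, and the formula for the spectral norm of a compound are replaced by
the factorization~\eqref{eq:factor}.
\item \emph{The dimension bound.} Here~\cite{WPMS} quotes the Douady and
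Oesterl\'e Theorem. Its usual proof iterates the mapping once more, enlarges
ellipsoids to absorb the nonlinear error, and covers them by balls. In our
setting~\eqref{eq:factor} already gives as much contraction as we wish, and
the Jacobian is non-singular. It is then enough to cut a box into equal parts.
\end{itemize}
The strategy of improving a cover by mapping it forward is still that
of~\cite{DO}, and cutting a box at the scale of its $(k+1)$th side is the
device used by Falconer~\cite{Falconer} for self-affine sets. Our
contribution is the short route from the definition~\eqref{eq:mult} to the
conclusion.

Section~\ref{sec:pre} lists the standard facts that we use, and
Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:app}
applies the same estimates to the box dimension, and
Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

Lengths $|\cdot|$ and diameters in $\R^n$ are Euclidean. The Jacobian of a
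mapping $g$ is denoted by $J_g$, and singular values are ordered as
$\sigma_1\geq\dots\geq\sigma_n$.

\subsection{Hausdorff dimension}
For $d>0$, call $\sum_i(\diam E_i)^d$ the \emph{$d$-cost} of a finite or
countable family of sets~$E_i$. Then $\dim_H K$ is the infimum of those $d$
for which $K$ has covers of arbitrarily small $d$-cost. This agrees with the
definition by small balls, as a small cost forces all the diameters to be
small, and a set of diameter $r$ lies in a closed ball of radius~$r$.

\subsection{Compounds and real powers}
The Cauchy-Binet formula states that $(MN)^{(j)}=M^{(j)}N^{(j)}$ for
$j\in\{1,\dots,n\}$. Real powers are principal powers, and we need them only
near~$I$, where they are given by the binomial series~\cite[Ch.~4]{Higham}.
Since minors are polynomials, $M=I+hA$ satisfies
\begin{equation}\label{eq:binom}
(M^{(j)})^c=I+chA^{[j]}+o(h)
\end{equation}
for any $c\in\R$, with $A^{[j]}$ linear in~$A$. For $s>0$,
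inserting~\eqref{eq:binom} in~\eqref{eq:mult} shows that the
expansion~\eqref{eq:add} exists, with
\begin{equation}\label{eq:ksum}
A^{[\alpha]}=(1-s)A^{[k]}\otimes I+sI\otimes A^{[k+1]}.
\end{equation}
This already proves \cite[Thm.~2]{WPMS}. For Thm.~\ref{thm:main} we only need
to know that $A^{[\alpha]}$ is continuous in~$A$.

\subsection{Norms and matrix measures}
By the definition of the matrix measure,
\begin{equation}\label{eq:mu}
\|I+hX+o(h)\|=1+h\mu(X)+o(h)\quad\text{as }h\downarrow0.
\end{equation}
Hence $\mu$ is continuous, and $\mu(cX)=c\mu(X)$ for $c\geq0$. Also, since
$|u\otimes v|_p=|u|_p|v|_p$, applying $P\otimes Q$ to vectors of the form
$u\otimes v$ gives
\begin{equation}\label{eq:cross}
\|P\|\,\|Q\|\leq\|P\otimes Q\|.
\end{equation}

\section{The dimension bound}\label{sec:main}

\subsection{A growth estimate}
For a non-singular $M\in\R^{n\times n}$, let
\[
w(M):=\|M^{(k)}\|^{1-s}\,\|M^{(k+1)}\|^{s}.
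\]
This function is positive and locally Lipschitz, and the Cauchy-Binet formula
gives
\begin{equation}\label{eq:sub}
w(MN)\leq w(M)w(N).
\end{equation}
The following bound is that of~\cite[Prop.~7]{WPMS}. We derive it directly,
ending with the classical argument for Coppel's inequality~\cite{Coppel}.

\begin{Lemma}\label{lem:growth}
If $\dot Y=A(t)Y$ and $Y(0)=I$, with $A$ continuous, then
\[
w(Y(\tau))\leq\exp\Big(\int_0^\tau\mu(A^{[\alpha]}(t))\,dt\Big).
\]
\end{Lemma}

\begin{IEEEproof}
Fix $t$, write $A=A(t)$ and $M=I+hA$, and let $h\downarrow0$. For $c\geq0$,
Eqs.~\eqref{eq:binom} and~\eqref{eq:mu} show that $\|M^{(j)}\|^c$ and
$\|(M^{(j)})^c\|$ are both equal to $1+ch\mu(A^{[j]})+o(h)$.
Using~\eqref{eq:cross} and then~\eqref{eq:add}, we get
\begin{align}
w(M)&=\|(M^{(k)})^{1-s}\|\,\|(M^{(k+1)})^{s}\|+o(h)\nonumber\\
&\leq\|M^{(\alpha)}\|+o(h)\nonumber\\
&=1+h\mu(A^{[\alpha]})+o(h).\label{eq:key}
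\end{align}
(If $s=0$ then simply $w(M)=\|M^{(\alpha)}\|$.) As
$Y(t+h)=(M+o(h))Y(t)$ and $w$ is Lipschitz near~$I$, Eq.~\eqref{eq:sub} yields
\[
\log w(Y(t+h))-\log w(Y(t))\leq h\mu(A^{[\alpha]}(t))+o(h).
\]
So the upper right Dini derivative of the continuous function $\log w(Y(t))$
is at most the continuous function $\mu(A^{[\alpha]}(t))$. Integrating, with
$w(I)=1$, gives the claim.
\end{IEEEproof}

\subsection{Cutting the image of a small set}
Our second lemma contains all the geometry that is required.

\begin{Lemma}\label{lem:cut}
Let $g$ be a $C^1$ mapping from a neighborhood of a compact set
$K\subset\R^n$ to~$\R^n$, with $J_g$ non-singular on~$K$. There is an
$\epsilon>0$ with the following property. If $a\in E\subseteq K$ and
$\diam E\leq r\leq\epsilon$, then $g(E)$ is a union of at most
\[
2^k\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{-k}
\]
sets of diameter at most $4\sqrt n\,\sigma_{k+1}r$, where
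$\sigma_i=\sigma_i(J_g(a))$.
\end{Lemma}

\begin{IEEEproof}
Let $c:=\min_K\sigma_n(J_g)>0$. Since $J_g$ is uniformly continuous near~$K$,
there is an $\epsilon>0$ such that
\[
|g(b)-g(a)-J_g(a)(b-a)|\leq c|b-a|
\]
whenever $a\in K$ and $|b-a|\leq\epsilon$. Let $J_g(a)=U\Sigma V^T$ be a
singular value decomposition. For $b\in E$, the $i$th entry of
$U^T(g(b)-g(a))$ has absolute value at most $\sigma_ir+cr\leq2\sigma_ir$.
Thus $g(E)$ lies in a rectangular box with sides
$4\sigma_1r,\dots,4\sigma_nr$. For each $i\leq k$, cut the $i$th side into
$\lceil\sigma_i/\sigma_{k+1}\rceil\leq2\sigma_i/\sigma_{k+1}$ equal parts.
Every side of the resulting boxes is at most $4\sigma_{k+1}r$, so their
intersections with $g(E)$ are the required sets.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
The mapping $\phi:=x(\tau,\cdot)$ is $C^1$ near~$K$, and $\phi(K)=K$. For
$a\in K$, let
\[
Y(t,a):=\Theta(x(t,a))\,\frac{\partial x(t,a)}{\partial a}\,\Theta(a)^{-1}.
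\]
By the variational equation, $\dot Y=\bar J(t,x(t,a))Y$ and $Y(0,a)=I$.
Hence
\[
P(a):=Y(\tau,a)=\Theta(\phi(a))J_\phi(a)\Theta(a)^{-1}
\]
is non-singular, and $w(P(a))\leq e^{\gamma}$ by Lemma~\ref{lem:growth}.

Let $g:=\phi^m$ be the $m$th iterate of~$\phi$. It is $C^1$ near~$K$, and
$g(K)=K$. Take a singular value decomposition $J_g(a)=U\Sigma V^T$, with
$\Sigma=\diag(\sigma_1,\dots,\sigma_n)$. The chain rule gives
\begin{equation}\label{eq:factor}
\Sigma=\big[U^T\Theta(g(a))^{-1}\big]\,
P(\phi^{m-1}(a))\cdots P(a)\,\big[\Theta(a)V\big].
\end{equation}
The two factors in brackets lie in a compact set of non-singular matrices
that does not depend on $a$ or~$m$. Also,
$\|\Sigma^{(j)}\|\geq\sigma_1\cdots\sigma_j$, as this product is an entry
of~$\Sigma^{(j)}$. Therefore~\eqref{eq:sub} yields
\begin{equation}\label{eq:decay}
\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{\alpha-k}\leq w(\Sigma)\leq Ce^{m\gamma},
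\end{equation}
with $C$ independent of $a$ and~$m$.

Fix $m$ such that $(8\sqrt n)^nCe^{m\gamma}<1$. Since $\sigma_{k+1}$ is
bounded away from zero on~$K$, any $d\in(0,\alpha)$ close enough to $\alpha$
satisfies
\[
\theta:=(8\sqrt n)^n\max_{a\in K}\,
\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{d-k}<1.
\]
Take $\epsilon$ from Lemma~\ref{lem:cut}. If $a\in E\subseteq K$ and
$r:=\diam E\leq\epsilon$, then that lemma splits $g(E)$ into finitely many
subsets of $K$ whose total $d$-cost is at most
\[
2^k\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{-k}\,
(4\sqrt n\,\sigma_{k+1}r)^d\leq\theta r^d.
\]
In particular, each of them again has diameter at most~$\epsilon$.

Start with any finite cover of $K$ by subsets of diameter at most~$\epsilon$.
Since $g(K)=K$, applying $g$ and splitting produces another such cover, and
multiplies the $d$-cost by at most~$\theta$. Repeating this makes the cost
arbitrarily small, so $\dim_HK\leq d<\alpha$.\hfill\IEEEQED

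\begin{Remark}
We iterate the time-$\tau$ map, whereas the proof in~\cite{WPMS} follows the
solution up to time $m\tau$. The two agree if $f$ is time-invariant or
$\tau$-periodic. In general, however, \eqref{eq:hyp} does not control the
integral over $[0,m\tau]$. For $\dot x=(t-1)x$, $K=\{0\}$, $\Theta=I$, and
$\tau=1$, that integral is $\alpha m(m-2)/2$, which is negative only for
$m=1$. Iterating $\phi$ avoids this difficulty.
\end{Remark}

\begin{Remark}
The identity
\[
\mu(A^{[\alpha]})=(1-s)\mu(A^{[k]})+s\mu(A^{[k+1]})
\]
of \cite[Corollary~3]{WPMS} was not used, but it helps in
checking~\eqref{eq:hyp} and is easily recovered. Its right-hand side is the
right derivative of $w(I+hA)$ at $h=0$, so~\eqref{eq:key} gives ``$\geq$''.
For ``$\leq$'', apply the subadditivity of $\mu$ to~\eqref{eq:ksum}. Up to a
permutation of the coordinates, $X\otimes I$ and $I\otimes X$ are block
diagonal with all blocks equal to~$X$, so both have measure~$\mu(X)$.
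\end{Remark}

\section{An application: the box dimension}\label{sec:app}

Let $N(r)$ be the least number of sets of diameter at most $r$ that
cover~$K$. The upper box dimension
\[
\overline{\dim}_BK:=\limsup_{r\downarrow0}\frac{\log N(r)}{\log(1/r)}
\]
is at least $\dim_HK$. Hunt~\cite{Hunt} proved that the bound of Douady and
Oesterl\'e holds for this dimension as well (see also~\cite{Gelfert,CI}). The
next result could be deduced from his theorem and~\eqref{eq:decay}, but
Lemma~\ref{lem:cut} gives it directly.

\begin{Proposition}
Under the assumptions of Thm.~\ref{thm:main}, $\overline{\dim}_BK<\alpha$.
\end{Proposition}

\begin{IEEEproof}
Let $g=\phi^m$, with $m$ to be chosen, and let
$\rho:=4\sqrt n\,\sigma_{k+1}(J_g)$. Pick an integer $L\geq1$ such that
$\sigma_n(J_\phi)\geq2^{-L}$ on~$K$, and put $q:=Lm$. Then $\rho>2^{-q}$
on~$K$. By~\eqref{eq:decay}, $\sigma_{k+1}^\alpha\leq Ce^{m\gamma}$, so also
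$\rho\leq1/2$ on $K$ when $m$ is large. For such~$m$, the sets
\[
K_j:=\{a\in K:2^{-j-1}<\rho(a)\leq2^{-j}\},\quad j=1,\dots,q,
\]
partition~$K$. For $a\in K_j$, Eq.~\eqref{eq:decay} bounds the number of sets
in Lemma~\ref{lem:cut} by
\[
2^kCe^{m\gamma}\sigma_{k+1}^{-\alpha}\leq C'e^{m\gamma}2^{j\alpha},
\quad C':=2^k(8\sqrt n)^\alpha C.
\]
Fix $m$ so large that, in addition, $C'e^{m\gamma}\leq1/(2q)$. This is
possible as $q$ is linear in~$m$.

Take $\epsilon$ from Lemma~\ref{lem:cut}, and let $N_i:=N(2^{-i}\epsilon)$.
For $i\geq q$, write each $K_j$ as a union of at most $N_{i-j}$ sets of
diameter at most $2^{j-i}\epsilon$. The lemma splits their images into sets
of diameter at most $2^{-i}\epsilon$, and together these cover $g(K)=K$. Hence
\[
N_i\leq\frac1{2q}\sum_{j=1}^q2^{j\alpha}N_{i-j}
\leq\frac1q\sum_{j=1}^q2^{jd}N_{i-j},
\]
where $d:=\alpha-1/q$. Thus, for $i\geq q$, the term $2^{-id}N_i$ is at most
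the average of the $q$ preceding terms, so this sequence is bounded. Since
$N$ is monotone, $N(r)=O(r^{-d})$ and $\overline{\dim}_BK\leq d<\alpha$.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

The $\alpha$~multiplicative compound does not satisfy the Cauchy-Binet
formula. Near the identity, however, its norm dominates the sub-multiplicative
function $w$ to first order. We showed that this one fact, together with the
subdivision of a box, proves the dimension bound for $\alpha$~contracting
systems.

The proof of Thm.~\ref{thm:main} uses the dynamics only on $[0,\tau]$, and
the essential property of the $L_p$ norms is
$|u\otimes v|_p=|u|_p|v|_p$. It would be interesting to know for which other
norms on the space where $A^{[\alpha]}$ acts condition~\eqref{eq:hyp} still
bounds the dimension.

\end{document}
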